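\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\id}{\mathrm{id}}

\title{Moving fibers and the product structure\\ of Keller maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Keller map is a polynomial map of $\C^n$ with nonzero constant Jacobian
determinant. After Alp\"oge announced a noninjective Keller map of $\C^3$ in
July 2026, Gao constructed four examples $F_4,F_5,F_6,F_7$ in dimensions four
and five and determined their product structure: $F_6$ splits off exactly one
identity coordinate and the other three split off none, even after
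stabilization. We give an elementary proof of this theorem. An identity factor
would allow a general fiber to move along polynomial curves without collisions.
We rule out such a motion using the fact that a polynomial in one variable with
no zeros is constant. The argument needs no omitted loci, normalization, fiber
strata or $p$-adic lifting. It also yields Keller maps with no identity factor,
even stably, in every dimension $n\ge3$ and every geometric degree $d\ge4$.
\end{abstract}

\section{Introduction}

We work over $\C$ and write $\A^n=\C^n$. The Jacobian matrix of a polynomial map
$H\colon\A^n\to\A^n$ is denoted by $J(H)$, and $H$ is a \emph{Keller map} if
$\det J(H)\in\C^\times$. A statement holds at a \emph{general} point if it holds
on a dense Zariski open set. The \emph{geometric degree} of a dominant $H$ is the
number of preimages of a general point. Two maps are \emph{equivalent}, written
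$H\sim K$, when they differ by polynomial automorphisms of the source and of the
target, chosen independently. The maps $H\times\id_{\A^r}$ are the
\emph{stabilizations} of $H$. Neither equivalence nor stabilization changes the
geometric degree.

Keller's question \cite{Keller}, whether every Keller map is invertible, was
answered negatively in dimension three by Alp\"oge \cite{Alpoge}. Gallagher
\cite{Gallagher} then found three-dimensional examples of all geometric degrees
$d\ge3$, and Speyer \cite{Speyer} described them through the tangent lines of a
plane curve. Gao \cite{Gao} carried this description over to hypersurfaces. He
obtained maps $F_4,F_5$ of $\A^4$ and $F_6,F_7$ of $\A^5$, and proved that none
of them comes from dimension three by stabilization. This paper gives a simpler
proof of his product-structure theorem, with three contributions.

First, one method proves all four of his non-splitting statements. Over a
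general target, the preimages correspond to the roots of a polynomial in one
variable. If the fiber moves polynomially and two roots never meet, their
difference is constant. A coefficient of the polynomial then prevents the roots
from moving together. For $F_5$ certain pairs of roots may meet, and two
coefficients are needed.

Second, we shorten the verification that $F_6$ splits. The coordinates are
essentially Gao's, but no inverse formulas have to be computed.

Third, the method applies to an infinite family. Theorem~\ref{thm:family} gives
Keller maps of every dimension $n\ge3$ and geometric degree $d\ge3$, and shows
that those with $d\ge4$ do not split.

Part~\ref{part:maps} reviews earlier work, defines the four maps and describes
their general fibers. Part~\ref{part:obstructions} proves the theorem below.
Only the definitions of the maps are taken from \cite{Gao} without proof;
Appendix~\ref{app} checks by hand that they are polynomial and computes their
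Jacobian determinants.

\begin{theorem}[Product structure; {\cite[Theorem 1.1]{Gao}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] Let $H$ be $F_4$, $F_5$ or $F_7$, and let $n$ be its dimension. Then
\begin{equation}\label{eq:nosplit}
H\times\id_{\A^r}\nsim\Phi\times\id_{\A^{r+1}}
\quad\text{for all $r\ge0$ and all polynomial maps }
\Phi\colon\A^{n-1}\to\A^{n-1}.
\end{equation}
\item[(b)] The maps $\alpha,\beta$ in \eqref{eq:alpha} and \eqref{eq:beta} are
polynomial automorphisms, and
$\alpha\circ F_6\circ\beta^{-1}=\Psi\times\id_{\A^1}$ for a polynomial map $\Psi$
of $\A^4$ with Jacobian determinant $-54$ and geometric degree $6$. The map
$H=\Psi$ satisfies \eqref{eq:nosplit}.
\item[(c)] No two of $F_4,F_5,\Psi$ are equivalent, before or after a common
stabilization, and none is equivalent to a stabilization of a map of $\A^3$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) follow from Lemma~\ref{lem:rigid} together with
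Theorems~\ref{thm:457} and~\ref{thm:6}. Part (c) follows from the case $r=0$ of
\eqref{eq:nosplit} and the geometric degrees $5,10,6$ found in
Proposition~\ref{prop:fibers}.

\part{The maps and their general fibers}\label{part:maps}

\section{Background and previous work}

The proof in \cite{Gao} uses three invariants. For $F_4$ and $\Psi$ it
determines the whole complement of the image. For $F_5$ it normalizes the target
in the function field of the source and studies the one-point fibers of this
finite cover. For $F_7$ it stratifies the cover by local fiber length, shows by
Fitting ideals that the strata are closed, and finds an isolated quintuple root
by Hensel lifting from $\mathbb F_7$. Each time the obstruction is a component
isomorphic to $\C^\times$. These arguments also give information about special
fibers, which ours do not. We know of no other proof of the theorem. Other
Keller maps have been separated by monodromy \cite{Fonollosa} and, in the graded
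setting, by invariants of quotient maps \cite{KS}.

Our method comes from the cancellation problem. Dry{\l}o \cite{Drylo} proved
cancellation theorems for affine varieties that are not covered by polynomial
curves, and Lemma~\ref{lem:rigid} is an elementary analogue for maps. Lin and
Zaidenberg \cite{LZ} call such varieties rigid. They show that the space of
configurations of distinct points of $\C$ with barycenter zero is rigid, which
is the principle we apply to the roots of fiber polynomials. The fiber
polynomials themselves are from \cite{Gao}, as is the point
$(\frac14,\frac{17}{80})$ at which we center the sweep of $F_5$.

\section{Four twisted sweeps}

\subsection{Definitions}\label{sec:defs}

Let $w=(t,a)$ if $n=4$ and $w=(t,a,b)$ if $n=5$. Each map is built from a
\emph{sweep} $S(\gamma,w)=X(w)+\gamma\Delta(w)$, a polynomial map of $\A^{n-1}$
with $\Delta_1=1$. In terms of $G_i=X_i-\Delta_iX_1$,
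\begin{equation}\label{eq:sweep}
S_1=X_1+\gamma,\qquad S_i=G_i+\Delta_iS_1\quad(2\le i\le n-1).
\end{equation}
The other ingredient is a \emph{stage}, a polynomial automorphism
$v\mapsto(\gamma,u_1,\dots,u_{n-2})$ of $\A^{n-1}$. On the source, with
coordinates $(x,y_1,\dots,y_{n-1})$, put
\begin{equation}\label{eq:twist}
v_j=x^{m_j}y_j,\qquad w_j=\gamma^{k_j}u_j,\qquad c=x\gamma,\qquad
H=\bigl(c,\ S_1/c^{e_1},\ \dots,\ S_{n-1}/c^{e_{n-1}}\bigr).
\end{equation}
The data of \cite[Section 4]{Gao} are as follows.
\begin{center}
\begin{tabular}{cccccc}\toprule
$H$&$n$&$\Delta$&$(m_j)$&$(k_j)$&$(e_i)$\\\midrule
$F_4$&4&$(1,t,t^2)$&$(1,1,2)$&$(1,1)$&$(1,2,1)$\\
$F_5$&4&$(1,t,a)$&$(1,2,3)$&$(1,2)$&$(1,2,3)$\\
$F_6$&5&$(1,t,t^2,a)$&$(1,2,3,4)$&$(1,3,4)$&$(1,2,3,4)$\\
$F_7$&5&$(1,t,t^2,t^3)$&$(1,2,3,4)$&$(1,3,4)$&$(1,2,3,4)$\\\bottomrule
\end{tabular}
\end{center}
For $F_4$,
\begin{gather*}
X_1=\tfrac13t-\tfrac43t^2+(t^2-1)a,\quad
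G_2=ta+\tfrac13t^2+\tfrac49t^3,\quad
G_3=2tG_2+2a+2t-\tfrac29t^3-\tfrac29t^4,\\
\gamma=1+v_1+v_3,\qquad u_1=1+v_2,\qquad
u_2=-\tfrac79+\tfrac{22}9v_1+\tfrac83v_2.
\end{gather*}
For $F_5$,
\begin{gather*}
29X_1=160t^3-60t^2-240ta+51t+60a,\qquad
29X_2=60t^4-20t^3-120a^2+51a,\\
29X_3=-48t^5+15t^4+240t^3a-17t^3-60t^2a-240ta^2+51ta+30a^2,\\
\gamma=1+\tfrac{20}{29}v_1,\qquad u_1=1-\tfrac{49}{29}v_1+8v_2,\qquad
u_2=1-\tfrac{69}{29}v_1+\tfrac{4197}{1682}v_1^2+9v_2+v_3.
\end{gather*}
For $F_6$, with $\psi=2t^4-2t^5$,
\begin{gather*}
X_1=2a+(2t-1)b-2t+5t^2-2t^3+8t^4-10t^5,\\
G_2=a+tb+t^2-t^3,\qquad G_3=2tG_2+a,\qquad G_4=b-G_2^2+\psi,\\
\gamma=1-29v_1+999v_1^2-41553v_1^3+355v_1v_2+v_4,\qquad u_1=1+27v_1-5v_2,\\
u_2=v_1+\tfrac{2128}5v_1^2-12v_2+v_3,\qquad u_3=-4v_1-10v_2.
\end{gather*}
For $F_7$, with $X_1=-\det J(G_2,G_3,G_4)$,
\begin{gather*}
G_2=a^2+a+tb+t^3,\qquad G_3=2tG_2+a+t^2b+t^3,\qquad G_4=3t^2G_2+b+t^4,\\
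\gamma=1-61v_1+9012v_1^2-\tfrac{35823670}{19}v_1^3+\tfrac{238}{19}v_1v_2+8v_3+v_4,\\
u_1=1+59v_1-5178v_1^2+v_2+19v_3,\qquad u_2=-7v_1-27v_2,\qquad
u_3=-1-234v_1-5v_2.
\end{gather*}
In each stage, two of the equations are affine and determine $v_1,v_2$; the
remaining $v_j$ can then be solved for one at a time.

The four maps are polynomial (Proposition~\ref{prop:keller}). Apart from this,
the non-splitting argument uses only one property of the stage coefficients:
$\gamma=u_1=1$ at $v=0$. Thus $t=\gamma u_1$ equals $1$ where $x=0$, and it
equals $0$ where $\gamma=0$. Hence
\begin{equation}\label{eq:01}
t\in\{0,1\}\quad\text{at every source point with }c=0.
\end{equation}

\subsection{Fiber polynomials}

Write a target point as $(c,\eta_1,\dots,\eta_{n-1})$ and set
$Y_i=c^{e_i}\eta_i$. Every preimage satisfies $S=Y$, that is,
\[
\gamma=Y_1-X_1,\qquad G_i=Y_i-\Delta_iY_1\quad(i\ge2).
\]
We reduce this system to one equation $R(t;Y)=0$. For $F_4,F_6,F_7$, replace
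$G_2$ by $Y_2-tY_1$ in the equations with $i\ge3$, solve them for $a$ (and $b$),
and substitute the result in the equation with $i=2$.

For $F_4$ this gives $2a=Y_3-2tY_2+t^2Y_1-2t+\frac29t^3+\frac29t^4$ and
\begin{equation}\label{eq:R4}
R=\tfrac29t^5+\tfrac29t^4+(Y_1+\tfrac89)t^3-(2Y_2+\tfrac43)t^2+(2Y_1+Y_3)t-2Y_2.
\end{equation}
For $F_6$ it gives
\begin{gather}
a=Y_3-2tY_2+t^2Y_1,\qquad b+\psi=Y_4+Y_2^2-Y_1Y_3,\label{eq:ab6}\\
R=2t^6-2t^5-t^3+(Y_1+1)t^2+(Y_4+Y_2^2-Y_1Y_3-2Y_2+Y_1)t+Y_3-Y_2.\label{eq:R6}
\end{gather}
For $F_7$ it gives $b=-t^4+2Y_1t^3-3Y_2t^2+Y_4$ and $a=A(t;Y)$, where
\begin{gather}
A=t^6-2Y_1t^5+3Y_2t^4-t^3+(Y_1-Y_4)t^2-2Y_2t+Y_3,\label{eq:A7}\\
R=A^2+A+tb+t^3+Y_1t-Y_2=(A+\tfrac12)^2+(\text{terms of degree $\le5$ in $t$}).
\label{eq:R7}
\end{gather}

For $F_5$ we first make the sweep weighted homogeneous. Introduce affine
coordinates $(g,s,h)$ on its source and $Z$ on its target by
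\begin{gather*}
\gamma=-\tfrac{240}{29}g,\qquad t=s+\tfrac14,\qquad a=h+\tfrac14s+\tfrac{17}{80},\\
Y=X(\tfrac14,\tfrac{17}{80})-\tfrac{240}{29}
\bigl(Z_1,\ Z_2+\tfrac14Z_1,\ Z_3+\tfrac14Z_2+\tfrac{17}{80}Z_1\bigr).
\end{gather*}
Substitution turns $S=Y$ into
\begin{equation}\label{eq:Z}
Z_1=g-\tfrac23s^3+sh,\qquad Z_2=gs-\tfrac14s^4+\tfrac12h^2,\qquad
Z_3=gh+\tfrac15s^5-s^3h+sh^2.
\end{equation}
Put $f=s^2-h$. Forming $Z_2-sZ_1$ and $Z_3-hZ_1$ gives the equivalent system
\begin{equation}\label{eq:PQN}
g=P+sf,\qquad f^2=Q,\qquad Pf=N,
\end{equation}
where $P=Z_1-\frac13s^3$, $Q=\frac16s^4-2Z_1s+2Z_2$ and
$N=-\frac2{15}s^5+Z_1s^2-Z_3$. We take
\begin{equation}\label{eq:R5}
R=1350(P^2Q-N^2)=s^{10}-90Z_1s^7+300Z_2s^6-360Z_3s^5+(\text{lower terms in $s$}),
\end{equation}
regarded as a polynomial in $t$ and $Y$.

\begin{proposition}\label{prop:fibers}
Let $H=F_4,F_5,F_6,F_7$, and let $d=\deg_tR=5,10,6,12$, respectively.
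\begin{enumerate}
\item[(i)] There is a dense open set $U$ of targets over which every fiber has
exactly $d$ points, with distinct values of $t$. In particular $H$ has geometric
degree $d$.
\item[(ii)] If two distinct preimages of a target with $c\ne0$ have the same
value of $t$, then $H=F_5$ and their values of $\gamma$ are opposite.
\item[(iii)] The polynomial $R(t;0)$ has a root outside $\{0,1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
When $c\ne0$, the substitutions \eqref{eq:twist} can be inverted, starting from
$x=c/\gamma$. So the preimages correspond bijectively to the solutions of $S=Y$
with $\gamma\ne0$.

(i) For $F_4,F_6,F_7$ and every $Y$, the eliminations above identify
$\C[\gamma,w]/(S-Y)$ with $\C[t]/(R)$. For $F_5$ and general $Y$, the polynomials
$P,N$ are coprime. Then $P$ is invertible modulo $R$, and $f=N/P$ gives the same
identification. A general $Y$ is a regular value of $S$ by Sard's theorem, so
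this algebra is reduced and $R$ has $d$ distinct roots. For dimension reasons, a
general $Y$ also lies outside $S(\{\gamma=0\})$.

(ii) Except for $F_5$, the solution is determined by $t$ and $Y$. Two distinct
solutions of \eqref{eq:PQN} with the same $s$ have opposite nonzero values of
$f$. Then $Pf=N=-Pf$ forces $P=0$, so their values of $g=sf$ are opposite.

(iii) The sum of the roots is $-1$ for $F_4$ and $\frac52$ for $F_5$, and neither
number is a sum of zeros and ones. For $F_6$ we have
$R(t;0)=t^2(t-1)(2t^3-1)$. For $F_7$ the roots of
$R(t;0)=t^{12}-2t^9+2t^6-t^5$ have sum zero and are not all zero.
\end{proof}

\part{Rigidity and product structure}\label{part:obstructions}

\section{A general obstruction from moving fibers}

Let $H\colon\A^n\to\A^n$ be dominant, of geometric degree $d$. A \emph{moving
fiber} of $H$ consists of polynomial curves $p_1,\dots,p_d\colon\A^1\to\A^n$
such that, for every $\tau\in\C$, the points $p_i(\tau)$ are distinct and have a
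common image $\zeta(\tau)$ under $H$. We call $H$ \emph{rigid} if there is a
dense open set $U$ such that $\zeta$ is constant for every moving fiber with
$\zeta(0)\in U$.

\begin{lemma}\label{lem:rigid}
A rigid map satisfies \eqref{eq:nosplit}.
\end{lemma}

\begin{proof}
Suppose that
$H\times\id_{\A^r}=\alpha\circ(\Phi\times\id_{\A^{r+1}})\circ\beta$ with
automorphisms $\alpha,\beta$. Let $\pi\colon\A^n\times\A^r\to\A^n$ be the
projection. Choose $\zeta_0\in U$ with exactly $d$ preimages, and write
$\alpha^{-1}(\zeta_0,0)=(\omega,z_0)\in\A^{n-1}\times\A^{r+1}$. Then
$\Phi^{-1}(\omega)$ consists of $d$ points $\omega_1,\dots,\omega_d$.

The variety $\alpha(\{\omega\}\times\A^{r+1})$ has dimension $r+1$, so it is not
contained in $\{\zeta_0\}\times\A^r$. Choose $z_1$ with
$\pi\alpha(\omega,z_1)\ne\zeta_0$, and put
\[
z(\tau)=z_0+\tau(z_1-z_0),\qquad
\zeta(\tau)=\pi\alpha(\omega,z(\tau)),\qquad
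p_i(\tau)=\pi\beta^{-1}(\omega_i,z(\tau)).
\]
The $d$ distinct points $\beta^{-1}(\omega_i,z(\tau))$ lie in one fiber of
$H\times\id_{\A^r}$, so they agree in their last $r$ coordinates. Their
projections $p_i(\tau)$ are therefore distinct, and
$H(p_i(\tau))=\zeta(\tau)$. This is a moving fiber with
$\zeta(1)\ne\zeta(0)\in U$, contrary to rigidity.
\end{proof}

Now let $H$ be one of the four maps, and take a moving fiber with $\zeta(0)$ in
the set $U$ of Proposition~\ref{prop:fibers}. Write $c(\tau),Y(\tau)$ for the
values of $c,Y$ along $\zeta$, and $x_i,\gamma_i,t_i\in\C[\tau]$ for the values
of $x,\gamma,t$ along $p_i$. The \emph{displacement} of the $i$th root is
$\sigma_i=t_i-t_i(0)$.

\begin{lemma}\label{lem:move}
The polynomials $c$ and $\gamma_i$ are nonzero constants, and $t_1,\dots,t_d$ are
all the roots of $R(T;Y(\tau))$. Moreover $\sigma_i=\sigma_j$, except possibly
when $H=F_5$ and $\gamma_i=-\gamma_j$.
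\end{lemma}

\begin{proof}
The $t_i$ are roots of $R(T;Y(\tau))$ in the domain $\C[\tau]$, and they are
distinct because their values at $0$ are. Hence
\[
R(T;Y(\tau))=\rho\prod_{i=1}^d\bigl(T-t_i(\tau)\bigr),
\]
where $\rho\in\C^\times$ is the leading coefficient of $R$. If $c(\tau_0)=0$,
then $Y(\tau_0)=0$, while every $t_i(\tau_0)$ lies in $\{0,1\}$ by
\eqref{eq:01}. This contradicts Proposition~\ref{prop:fibers}(iii). So $c$ has
no zeros and is constant, and the same holds for its factors in
$c=x_i\gamma_i$. For $i\ne j$ outside the stated exception, $t_i-t_j$ has no
zeros by Proposition~\ref{prop:fibers}(ii), so it too is constant.
\end{proof}

\section{The obstruction for \texorpdfstring{$F_4$, $F_5$ and $F_7$}{F4, F5 and F7}}

\begin{theorem}\label{thm:457}
The maps $F_4$, $F_5$ and $F_7$ are rigid.
\end{theorem}

\begin{proof}
Take a moving fiber as in Lemma~\ref{lem:move}. Since $c$ is a nonzero constant,
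it suffices to show that $Y$ is constant.

\emph{1. The map $F_4$.} All five roots have the same displacement, and their sum
is always $-1$. So the displacement is zero and $R$ does not depend on $\tau$.
The coefficients of \eqref{eq:R4} determine $Y$.

\emph{2. The map $F_5$.} Three nonzero numbers cannot be pairwise opposite, so
there are at most two different displacements. Suppose they are not all zero.
Let $m\ge1$ be their largest degree and $\ell_i$ the coefficient of $\tau^m$ in
$\sigma_i$, so that all $\ell_i$ lie in a set $\{\ell,\ell'\}$. Since
\eqref{eq:R5} has no terms in $s^9$ or $s^8$, its roots $s_i=t_i-\frac14$ satisfy
$\sum s_i=\sum s_i^2=0$. Hence $\sum\ell_i=\sum\ell_i^2=0$, and
\[
0=\sum_{i=1}^{10}(\ell_i-\ell)(\ell_i-\ell')=10\,\ell\ell'.
\]
The nonzero $\ell_i$ are therefore all equal, contradicting $\sum\ell_i=0$. So
$R$ does not depend on $\tau$. The coefficients displayed in \eqref{eq:R5}
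determine $Z$, and hence $Y$.

\emph{3. The map $F_7$.} All twelve roots have the same displacement $\sigma$, so
$R(T;Y(\tau))=R(T-\sigma;Y(0))$. Two monic sextics whose squares differ only in
degrees $\le5$ are equal, because their sum has degree six. (This is the
uniqueness of approximate roots, as in \cite{AM}.) Thus \eqref{eq:R7} gives
$A(T;Y(\tau))=A(T-\sigma;Y(0))$. Comparing coefficients of $T^3$ by
\eqref{eq:A7}, we find
\[
20\sigma^3+20Y_1(0)\sigma^2+12Y_2(0)\sigma=0.
\]
So the polynomial $\sigma$ takes finitely many values, and $\sigma=\sigma(0)=0$.
Then $A$ does not depend on $\tau$, and its coefficients determine $Y$.
\end{proof}

\section{Product structure of \texorpdfstring{$F_6$}{F6}}

On the target of $F_6$, define
\begin{equation}\label{eq:alpha}
\alpha=(c,\eta_1,\kappa,\lambda,q),\qquad
q=\eta_4+\eta_2^2-\eta_1\eta_3,\quad
\kappa=c\eta_3-\eta_2,\quad \lambda=cq-2\eta_3.
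\end{equation}
Replacing $\eta_4,\eta_2,\eta_3$ in turn by $q,\kappa,\lambda$ shows that
$\alpha$ is an automorphism with Jacobian determinant $2$. We regard target
polynomials as source polynomials by composing with $F_6$. With
$\theta(T)=1-29T+999T^2-41553T^3$, define on the source
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta=(x,\xi_1,\xi_2,\xi_3,q),\qquad
\xi_1=y_1-\tfrac5{27}xy_2,\qquad \xi_2=\frac{\gamma-\theta(x\xi_1)}{x^2},\\
\xi_3=y_3+xq\Bigl((t-\tfrac12)\gamma+\tfrac{11}{10}
-\tfrac{2128}{145}\bigl(v_1+\tfrac1{116}x^4q\bigr)\Bigr).
\end{gathered}
\end{equation}
Up to a shear in $\xi_3$, these are the coordinates found in \cite{Gao}.

\begin{theorem}\label{thm:6}
The map $\beta$ is a polynomial automorphism, and
$\alpha\circ F_6\circ\beta^{-1}=\Psi\times\id_{\A^1}$, where $\Psi$ is a rigid
map of geometric degree $6$ with $\det J(\Psi)=-54$.
\end{theorem}

\begin{proof}
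\emph{1. The source coordinates.} By \eqref{eq:ab6},
\begin{equation}\label{eq:q}
c^4q=b+\psi,\qquad\text{that is,}\qquad x^4q=u_3+2u_1^4-2\gamma u_1^5.
\end{equation}
Substitute $v_1=x\xi_1+\frac5{27}v_2$ in the stage and expand in powers of
$v_2=x^2y_2$. This gives
\[
u_1=1+27x\xi_1,\qquad u_3=-4x\xi_1-\tfrac{290}{27}x^2y_2,\qquad
\gamma=\theta(x\xi_1)+x^2\theta_1y_2+x^4(y_4+\theta_2),
\]
for some $\theta_1\in\C[x,\xi_1]$ and $\theta_2\in\C[x,\xi_1,y_2]$. Put
$W=y_4+\theta_2$. The coordinates $(x,\xi_1,y_2,y_3,W)$ arise from the original
ones by two shears, and $\xi_2=\theta_1y_2+x^2W$. By \eqref{eq:q}, the polynomial
$q$ is also affine in $(y_2,W)$ over $\C[x,\xi_1]$, and
\[
q+2u_1^5x^{-2}\xi_2+\tfrac{290}{27}x^{-2}y_2\in\C(x,\xi_1),
\qquad\text{so}\qquad
\det\frac{\partial(\xi_2,q)}{\partial(y_2,W)}
=\det\begin{pmatrix}\theta_1&x^2\\-\frac{290}{27}x^{-2}&0\end{pmatrix}
=\frac{290}{27}.
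\]
Hence $(x,\xi_1,\xi_2,y_3,q)$ are polynomial coordinates. Since $\xi_3-y_3$ does
not involve $y_3$, the map $\beta$ is an automorphism with Jacobian determinant
$\frac{290}{27}$. Note that $\gamma,u_1,t,c$ lie in $\C[x,\xi_1,\xi_2]$.

\emph{2. The identity factor.} Vary $q$ with $x,\xi_1,\xi_2,y_3$ fixed. Then
$u_1$ is fixed, and by \eqref{eq:q} the functions $b,u_3$ are affine in $q$ with
slopes $c^4,x^4$. So $v_1,v_2$ are affine in $q$ with slopes
$-\frac1{58}x^4,-\frac{27}{290}x^4$, and the stage formula for $u_2$ gives
\[
u_2-u_2|_{q=0}=x^4q\Bigl(\tfrac{11}{10}
-\tfrac{2128}{145}\bigl(v_1+\tfrac1{116}x^4q\bigr)\Bigr).
\]
Now $S_1$ is $2\gamma^3u_2+(2t-1)b$ plus a polynomial in $\gamma,t$. Therefore
$S_1-S_1|_{q=0}=2c^3(\xi_3-y_3)$. As $S_1|_{q=0}-2c^3y_3$ lies in
$\C[x,\xi_1,\xi_2]$, we conclude that $S_1\in\C[x,\xi_1,\xi_2,\xi_3]$.

Let $\partial=\partial/\partial q$ in the coordinates $\beta$. It kills
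$c,\gamma,t,S_1$, and $\partial b=c^4$. The equation $\partial S_1=0$ gives
$\partial a=(\frac12-t)c^4$, and \eqref{eq:sweep} then gives
$\partial S_2=\partial S_3=\frac12c^4$. Hence $\partial$ kills
\[
c,\qquad \eta_1=S_1/c,\qquad \kappa=(S_3-S_2)/c^2,\qquad
\lambda=(c^4q-2S_3)/c^3.
\]
These four polynomials thus depend only on $(x,\xi_1,\xi_2,\xi_3)$, and they
define $\Psi$. It has the same geometric degree as $F_6$, and
Proposition~\ref{prop:keller} gives
$\det J(\Psi)=2\cdot(-290)\cdot\frac{27}{290}=-54$.

\emph{3. Rigidity.} Let $p_1,\dots,p_6$ be a moving fiber of $\Psi$ with
$\zeta(0)$ in the dense open set obtained by projecting $\alpha(U)$ to $\A^4$.
For a suitable constant $q_0$, the curves $\beta^{-1}(p_i,q_0)$ form a moving
fiber of $F_6$ starting over $U$. By Lemma~\ref{lem:move}, $c$ is a nonzero
constant and the six roots have the same displacement. In the coordinates
$\alpha$, formula \eqref{eq:R6} reads
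\[
R=2t^6-2t^5-t^3+(c\eta_1+1)t^2+(c^3\lambda+2c^2\kappa+c\eta_1)t+c^2\kappa.
\]
The roots have sum $1$, so the displacement is zero and $R$ does not depend on
$\tau$. Therefore $\zeta=(c,\eta_1,\kappa,\lambda)$ is constant.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Consequences and further questions}

The examples of arbitrary dimension and degree in \cite{Gao} are stabilizations
of Gallagher's maps. Examples that do not split can be obtained by letting one
coefficient in Gallagher's construction \cite{Gallagher} depend on the extra
variables.

Let $n,d\ge3$. On $\A^n$, with coordinates $(x,y_1,y_2,z_1,\dots,z_{n-3})$, put
\begin{gather*}
\gamma=1+d\,xy_1+x^2y_2,\qquad t=\gamma\bigl(1-(d-1)xy_1\bigr),\qquad c=x\gamma,\\
\varphi(T)=\frac{T^d-T^2}{d-2}+c^2z_1\cdots z_{n-3}T^2,\qquad
S_1=\gamma-\varphi'(t),\qquad S_2=-\varphi(t)-tS_1.
\end{gather*}

\begin{theorem}\label{thm:family}
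The map $K_{n,d}=(c,S_1/c,S_2/c^2,z_1,\dots,z_{n-3})$ is polynomial, with
Jacobian determinant $1-d$ and geometric degree $d$. For $d\ge4$ it is rigid,
and so satisfies \eqref{eq:nosplit}.
\end{theorem}

\begin{proof}
Since $\gamma\mid t$ and $T^2\mid\varphi$, we have $\gamma\mid S_1$ and
$\gamma^2\mid S_2$. Modulo $x^2$ we have $t\equiv1+xy_1$,
$\varphi(t)\equiv xy_1$ and $\varphi'(t)\equiv1+(d+1)xy_1$, so $S_1\equiv-xy_1$
and $S_2\equiv0$. As $x$ and $\gamma$ are coprime, the map is polynomial. With
the $z_j$ fixed, the steps
\[
(x,y_1,y_2)\mapsto(c,\gamma,t)\mapsto(c,S_1,S_2)\mapsto(c,S_1/c,S_2/c^2)
\]
have Jacobian determinants $(d-1)x^3\gamma^2$, $-\gamma$ and $c^{-3}$, with
product $1-d$.

At any preimage of $(c,\eta_1,\eta_2,z)$, the value $t$ is a root of
$R(T)=\varphi(T)+c\eta_1T+c^2\eta_2$, and $\gamma=R'(t)$. For $c\ne0$ this is a
bijection between preimages and simple roots, so the geometric degree is $d$.

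Let $d\ge4$. Property \eqref{eq:01} holds, and on $c=0$ the polynomial $R$ has
the root $e^{2\pi i/(d-2)}\notin\{0,1\}$. The proof of Lemma~\ref{lem:move}
therefore applies. Along a moving fiber with general starting point, $c$ is a
nonzero constant and all roots have the same displacement. Their sum is zero, so
$R$ does not depend on $\tau$. Thus $\eta_1$, $\eta_2$ and $z_1\cdots z_{n-3}$
are constant. The product is nonzero at a general starting point, so each $z_j$
is constant.
\end{proof}

Gao asks for the least geometric degree of a Keller map that does not split off
an identity coordinate. By Theorem~\ref{thm:family}, it is at most four in every
dimension $n\ge3$, even when stabilization is allowed. We have not determined
whether degree three occurs in every such dimension.

\appendix
\section{Verification of the defining data}\label{app}

The following facts belong to the construction of the maps in \cite{Gao}, where
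they are checked by computer. We prove them here to keep the paper
self-contained.

\begin{proposition}\label{prop:keller}
The maps $F_4,F_5,F_6,F_7$ are polynomial, with Jacobian determinants
$-\frac{44}9$, $\frac{160}{29}$, $-290$ and $119377$, respectively.
\end{proposition}

\begin{proof}
\emph{1. Divisibility by $\gamma^{e_i}$.} Give $w_j$ weight $k_j$. By inspection,
$X_1(0)=0$, every monomial of $G_i$ has weight at least $e_i$, and $\Delta_i$ has
weight at least $e_i-1$. So $\gamma^{e_i}\mid S_i$ by \eqref{eq:sweep}. Since $x$
and $\gamma$ are coprime, polynomiality reduces to $x^{e_i}\mid S_i$.

\emph{2. Divisibility by $x^{e_i}$.} Recall that $x^{m_j}\mid v_j$. For $F_4$,
modulo $x^2$,
\[
t\equiv1+v_1+v_2,\qquad a\equiv-\tfrac79+\tfrac53v_1+\tfrac83v_2,\qquad
G_2\equiv-S_1\equiv\tfrac{26}9v_1+\tfrac{35}9v_2.
\]
So $x\mid S_1$ and $x^2\mid S_2$. Also $G_3(1,-\frac79)=0$, so $x\mid S_3$.

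For $F_5$, put $\nu=v_1/29$. Then $\gamma=1+20\nu$, and modulo $x^3$,
\[
t\equiv1-29\nu-980\nu^2+8v_2,\qquad a\equiv1-29\nu-\tfrac{523}2\nu^2+9v_2.
\]
At $(t,a)=(1,1)$ we have $X=(-1,-1,-1)$, so $x\mid S_1$. Both $29X_2$ and $29X_3$
have gradient $(180,-189)$ there, and the coefficient of $\delta^2$ in
$29X_3(1+\delta,1+\delta)$ is $180$. Hence, as required,
\[
X_2\equiv-1+9\nu\equiv-\gamma t\pmod{x^2},\qquad
X_3\equiv-1+9\nu+\tfrac{1683}2\nu^2-9v_2\equiv-\gamma a\pmod{x^3}.
\]

For $F_6$, the following table lists coefficients modulo $x^3$. Each row is
computed from the stage and the earlier rows.
\[
\begin{array}{l|rrrr}
&1&v_1&v_1^2&v_2\\\hline
t&1&-2&216&-5\\
a&0&1&1693/5&-12\\
b&0&-4&464&-10\\
G_2&0&-1&2933/5&-17\\
S_1&0&1&-7559/5&46\\
S_2=G_2+tS_1&0&0&-4636/5&29\\
S_3=a+2tS_2-t^2S_1&0&0&0&0
\end{array}
\]
By \eqref{eq:ab6}, it follows that
$S_4\equiv b+\psi=\gamma^4(u_3+2u_1^4-2\gamma u_1^5)$ modulo $x^4$. This vanishes
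modulo $x^4$, because the binomial series gives
\[
u_1^{-1}+\tfrac12u_3u_1^{-5}\equiv1-29v_1+999v_1^2-41553v_1^3+355v_1v_2
\equiv\gamma\pmod{x^4}.
\]

For $F_7$, expanding the determinant that defines $X_1$ gives
\[
X_1=(2a+1)M+6t^2G_2+4t^4-3t^2-b,\qquad M=3t^2+2tb-4t^5+(2-6t^3)G_2.
\]
Also $S_3=a+t^2b+t^3+2tS_2-t^2S_1$ and $S_4=b+t^4+3t^2S_2-2t^3S_1$. We compute
modulo $x^4$, keeping the summand
$\varepsilon=(238v_1v_2-35823670v_1^3)/19$ of $\gamma$ in a separate column.
Entries marked $*$ are not needed.
\[
\begin{array}{l|rrrrrrrr}
&1&v_1&v_1^2&v_2&v_1^3&v_1v_2&v_3&\varepsilon\\\hline
t&1&-2&235&1&847566&-61&27&1\\
a&0&-7&1281&-27&-267393&4941&0&0\\
b&-1&10&-1278&-5&-6154808&1220&-32&-4\\
G_2&0&-1&514&-30&-4742925&6425&22&-2\\
M&-3&56&-8596&94&-6831254&-23158&-584&-16\\
S_1&0&1&-1234&91&-18825210&-19800&-142&-13\\
S_2&0&0&-722&61&-23565432&-13556&-120&-15\\
S_3&0&0&0&0&*&*&*&*\\
S_4&0&0&0&0&-35823670&238&0&-19
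\end{array}
\]
The last row represents zero, by the definition of $\varepsilon$. Thus
$x^i\mid S_i$ for every $i$.

\emph{3. The Jacobian of the sweep.} By \eqref{eq:sweep}, $\det J(S)$ is the
determinant of the matrix with rows $\nabla_wG_i+S_1\nabla_w\Delta_i$ for
$i\ge2$. Adding multiples of earlier rows to later ones turns this matrix, for
$F_4,F_6,F_7$ respectively, into
\[
\begin{pmatrix}S_1+\partial_tG_2&t\\2ta+2&2\end{pmatrix},\qquad
\begin{pmatrix}S_1+\partial_tG_2&1&t\\2G_2&1&0\\\psi'&0&1\end{pmatrix},\qquad
\begin{pmatrix}S_1+\partial_tG_2&2a+1&t\\2G_2+2tb+3t^2&1&t^2\\
6tG_2+4t^3&0&1\end{pmatrix}.
\]
Since $S_1-X_1=\gamma$, the determinants are $2\gamma$, $\gamma$ and $\gamma$.
For $F_5$, row reduction of the Jacobian matrix of \eqref{eq:Z} gives
\[
\det\frac{\partial Z}{\partial(g,s,h)}
=\det\begin{pmatrix}g+sf&-f\\s^2f&g-sf\end{pmatrix}=g^2,
\qquad\text{so}\qquad \det J(S)=\bigl(\tfrac{240}{29}\bigr)^2g^2=\gamma^2.
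\]

\emph{4. The chain rule.} The Jacobian determinants $D$ of the four stages are
$-\frac{22}9$, $\frac{160}{29}$, $-290$ and $19\cdot6283=119377$. By
\eqref{eq:twist},
\[
\det J(H)=D\,x^{\sum m_j}\,\gamma^{1+\sum k_j}\,\det J(S)\,(x\gamma)^{-\sum e_i}.
\]
With the exponents of Section~\ref{sec:defs}, the powers of $x$ and $\gamma$
cancel and leave the stated constants.
\end{proof}

\end{document}
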